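# Exact Correspondence between Ground-State Topology and Flipping Times in the Planar ±J Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every two-dimensional ±J Edwards-Anderson sample with a fixed boundary, the spins whose mean flipping time diverges as $T\to0$ are exactly the solidary spins. Only the activation energies $0$, $4J$ and $8J$ occur. Their mean weights are $1-f_s$, $2f_s-3/4$ and $3/4-f_s$, where the mean fraction $f_s$ of solidary spins obeys $5/8\le f_s\le3/4$. We also prove a separation of time scales after a quench in every dimension $d\ge2$, uniformly in the system size.

&nbsp;

At low temperature the spins of a ±J spin glass flip at very different rates, and the distribution of their mean flipping times develops a fast and a slow peak [1]. The ground states are heterogeneous too. Some bonds are *rigid*: they are satisfied in every ground state, or frustrated in every ground state [2]. A spin touching a rigid bond is called *solidary*.

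Romá, Bustingorry and Gleiser [3] found in simulations of $16\times16$ samples that the slow peak is largely made of solidary spins and the fast peak of the others. Later simulations treated three dimensions and Gaussian couplings [4], and gave solidary fractions of $0.678(6)$ in two dimensions and $0.77(1)$ in three [5]. As far as we know, the correspondence has remained numerical and approximate. The closest theorem concerns the two-dimensional dynamics at $T=0$, where some spins flip forever and others stop [6]. It does not involve the ground states.

In this work we show that planarity makes the correspondence exact, spin by spin, and fixes the weights of the peaks (Theorems 1 and 2). These results take $T\to0$ in a given sample. We then turn to arbitrarily large systems, where we prove a separation of time scales out of equilibrium (Theorem 3) and bound the effect of exchanging the limits of low temperature and large size (Theorem 4).

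The Hamiltonian is
$$H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j ,$$
with $\sigma_i=\pm1$ and independent, equiprobable couplings $J_{ij}=\pm J$. Unless stated otherwise, the $N$ spins form an $L\times L$ square surrounded by spins fixed at arbitrary values. Each spin flips in continuous time at the Glauber rate $c_i=1/(1+e^{2\beta\sigma_ih_i})$, where $\beta=1/T$ and $h_i=\sum_jJ_{ij}\sigma_j$. We write $\pi$ for the Gibbs measure and $\mathbb E$ for the disorder average.

If spin $i$ flips $N_i$ times between $t_w$ and $t_w+s$, its mean flipping time is $\tau_f=s/N_i$ [1]. By the ergodic theorem, as $s\to\infty$ this converges to $\tau_i=1/\pi(c_i)$ for any initial condition.

We start by expressing $\tau_i$ through free energies. Number the bonds at $i$ cyclically from 1 to 4. For $S\subset\{1,2,3,4\}$, let $Z(S)$ be the partition function with the couplings in $S$ reversed, and let $F_T(S)=-T\ln Z(S)$. Put $x=e^{-2\beta J}$, and set $\epsilon_k=+1$ or $-1$ according to whether bond $k$ is satisfied or frustrated. Then
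$$x^2\sum_{|S|=2}\frac{Z(S)}{Z(\emptyset)}=\pi(W),\qquad W=x^2\sum_{k<l}x^{\epsilon_k+\epsilon_l}.$$
The ratio $W/c_i$ equals $6(1+x^4)$ when 0 or 4 of the bonds are frustrated, $3(1+x^2)^2$ when 1 or 3 are, and $2(1+4x^2+x^4)$ when 2 are. It always lies in $[2,12]$. Hence, uniformly in the sample and its size,
$$T\ln\tau_i=4J+\min_{|S|=2}\{F_T(S)-F_T(\emptyset)\}+O(T).\tag{1}$$

Let $U(S)$ be the number of frustrated bonds in a ground state of the sample with $S$ reversed. By Eq. (1), in a given sample $\tau_ie^{-\Delta_i/T}$ stays between two positive constants as $T\to0$, with activation energy
$$\Delta_i=4J+2J\min_{|S|=2}\{U(S)-U(\emptyset)\}.\tag{2}$$
Let $n_i$ be the number of bonds at $i$ that are satisfied in all ground states.

**Theorem 1.** *In every sample, each spin belongs to exactly one row of this table.*

| $n_i$ | Type | Smallest $\lvert h_i\rvert$ in a ground state | $\Delta_i$ |
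|---|---|---|---|
| 0 | non-solidary | $0$ | $0$ |
| 2 or 3 | solidary | $2J$ | $4J$ |
| 4 | solidary | $4J$ | $4J$ or $8J$ |

*In the last row, $\Delta_i=8J$ if and only if reversing one coupling at $i$ gives $n_i=3$. In particular, $\tau_i$ stays bounded as $T\to0$ if and only if $i$ is non-solidary.*

The main content is that a non-solidary spin is necessarily fast. Its bonds might have changed state only through collective rearrangements, but in fact the spin can always flip alone in some ground state.

For the proof we study the function $U$. Write $\oplus$ for symmetric difference. Flipping $\sigma_i$ shows that $U$ takes the same value on $S$ and on its complement. We identify the two, which leaves eight *classes*, four even and four odd. Reversing one of the four bonds leads from any class to the four classes of the opposite parity. Two distinct classes of equal parity differ by two bonds.

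Every spin has even degree, so the parity of the number of frustrated bonds is the same in all configurations. Reversing a coupling changes that number by one. Thus
$$U(S\oplus k)-U(S)=\pm1.\tag{3}$$
Moreover, for any set $A$ of bonds at $i$,
$$U(S\oplus A)=U(S)-|A|\iff\text{some ground state for }S\text{ frustrates all of }A.\tag{4}$$
Indeed, reversing $A$ lowers the count in a configuration by at most $|A|$, with equality exactly when all of $A$ is frustrated.

Call $\bar S=S\oplus\{1,3\}$ the *partner* of $S$. Each parity consists of two pairs of partners. Planarity enters only through the next lemma. It is a zero-temperature form of the free-fermion and graphical condensation identities [7], and we prove it with a two-replica cluster move of Houdayer type [8].

**Lemma.** *For every $S$ there is a bond $k$ such that*
$$U(S\oplus k)+U(\bar S\oplus k)\le U(S)+U(\bar S).$$

*Proof.* Absorb the boundary values into the couplings and merge the boundary into one vertex. The resulting graph is planar. By global spin-flip symmetry we may allow the new vertex to flip.

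Let $\sigma$ and $\sigma'$ be ground states for $S$ and $\bar S$. If either frustrates a bond $k$ at $i$, reversing $k$ lowers one term by one and raises the other by at most one, as required.

Otherwise both satisfy all four bonds. Their couplings differ on bonds 1 and 3 only, so the overlap $q_j=\sigma_j\sigma'_j$ alternates in sign on the neighbors $j_1,\dots,j_4$ of $i$. Delete $i$ and consider the connected clusters of constant $q$. If $j_1$ were joined to $j_3$, and $j_2$ to $j_4$, we would obtain two cycles that cross at $i$ and meet nowhere else. This is impossible in the plane. Some cluster is therefore attached to $i$ by exactly one bond $k$.

Flip that cluster in both configurations. Any other bond leaving the cluster joins opposite values of $q$, so it is frustrated in exactly one of the two configurations, both before and after the flip. Bond $k$ becomes frustrated in both, and reversing its coupling satisfies it again. We now have configurations for $S\oplus k$ and $\bar S\oplus k$ with the original total count. ∎

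*Proof of Theorem 1.* By the lemma, the smallest value of $U(S)+U(\bar S)$ is the same for both parities. In view of Eq. (3), $U$ cannot then be constant on both parities.

So $U$ takes two different values on one parity. By Eq. (3) these are $u-1$ and $u+1$ for some $u$, and $U=u$ on all four classes of the other parity. Call the classes with values $u-1$, $u$ and $u+1$ *low*, *middle* and *high*. The smallest partner sum is $2u$, so two partners cannot both be low. Only two patterns remain:

- **Pattern I:** one low, four middle and three high classes.
- **Pattern II:** two low, four middle and two high classes.

We now locate the actual sample, $S=\emptyset$, and apply Eqs. (2) and (4).

If $\emptyset$ is high, it differs from a low class by two bonds. Some ground state frustrates both of them. No ground state frustrates more than two bonds at a spin, so $h_i=0$ in that state. Flipping $i$ gives another ground state and changes all four bonds. Hence $i$ is non-solidary, $n_i=0$ and $\Delta_i=0$.

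If $\emptyset$ is middle, the bonds that are ever frustrated are those leading to low classes, and no two are frustrated together. Thus $n_i=3$ in pattern I and $n_i=2$ in pattern II. The spin is solidary, the smallest $|h_i|$ is $2J$, and $\Delta_i=4J$.

If $\emptyset$ is low, no bond at $i$ is ever frustrated, so $n_i=4$. Equation (2) gives $8J$ in pattern I and $4J$ in pattern II. Reversing any one coupling leads to a middle class, where $n_i$ distinguishes the patterns. ∎

In Ref. [5], rare periodic samples were found to contain "isolated" solidary spins. These touch no rigid bond, yet keep their orientation relative to other spins. Theorem 1 excludes them for fixed boundaries, and their existence on the torus shows that planarity is needed.

The two patterns also determine the disorder-averaged distribution.

**Theorem 2.** *For every $L$, the mean fraction of solidary spins satisfies*
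$$\tfrac58\le f_s\le\tfrac34 .$$
*The mean fractions of spins with $\Delta_i=0$, $4J$ and $8J$ are*
$$w_0=1-f_s,\qquad w_4=2f_s-\tfrac34,\qquad w_8=\tfrac34-f_s.\tag{5}$$
*Those with $n_i=2$, $3$ and $4$ are $4f_s-\frac52$, $3-4f_s$ and $f_s-\frac12$.*

*Proof.* Fix all couplings except the four at $i$. This determines the pattern, and the actual sample is then uniformly distributed over the eight classes. Let $p$ be the probability of pattern I, averaged over sites. Counting classes in the preceding proof gives
$$w_0=\frac{2+p}{8},\qquad w_4=\frac{6-2p}{8},\qquad w_8=\frac p8 .$$
The probabilities of $n_i=2,3,4$ are $(1-p)/2$, $p/2$ and $(2-p)/8$. Finally, $f_s=1-w_0=(6-p)/8$ with $0\le p\le1$. ∎

The numerical value $f_s=0.678(6)$, extrapolated from periodic samples [5], lies inside this interval. Inserted in Eq. (5), it gives $w_4\approx0.61$ for the $4J$ peak reported in Ref. [3]. It also predicts a third peak with $w_8\approx0.07$. At the temperature $T=0.5J$ used in Ref. [3], the corresponding Arrhenius factor is about $10^7$, far beyond the observation window of $10^4$.

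We next let the size be arbitrarily large at fixed temperature. Take a periodic hypercubic lattice with $d\ge2$ and $L\ge3$, and any initial distribution, which may depend on the couplings. Let $P(\tau)$ be the fraction of spins with $\tau_f\le\tau$, averaged over disorder and thermal histories.

**Theorem 3.** *Fix $T>0$, $\tau>0$ and a window $s\ge1$. As $t_w\to\infty$, uniformly in $L$ and in the initial distribution,*
$$P(\tau)\le4^{-d}\binom{2d}{d}+e^34^d\,\tau\,e^{-2J/T}+o(1).\tag{6}$$
*There is also a constant $a>0$, depending only on $d$, such that*
$$P(1/a)\ge a^2/2-o(1).\tag{7}$$

Thus a positive fraction of the spins flips on a temperature-independent scale. At the same time, asymptotically at least $5/8$ of them in $d=2$, and $11/16$ in $d=3$, are slower than any $\tau\ll e^{2J/T}$. Since $L\to\infty$ may be taken first, the system need not have equilibrated.

*Proof.* We first control the relative entropy, then use it to replace the aging state by a slightly tilted Gibbs measure, and finally estimate flip rates in that measure.

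*Relative entropy.* Let $\mu_t$ be the distribution at time $t$, let $K$ denote relative entropy, and put $D(t)=K(\mu_t|\pi)/N$. We show that $D(t)\to0$ uniformly, by a block version of Holley's free-energy method [9].

Divide the lattice into boxes $B$ with sides between $\ell$ and $2\ell$, or use a single block if $L<2\ell$. Removing the at most $dN/\ell$ bonds between boxes turns $\pi$ into a product measure. Apply the tensorization inequality for relative entropy to that measure and then restore the bonds. This gives
$$K(\mu|\pi)\le\sum_B\mu\big(K(\mu_B|\pi_B)\big)+CN/\ell,$$
where $\mu_B$ and $\pi_B$ are conditioned on the spins outside $B$, and $C$ depends only on $d$ and $\beta J$.

The dynamics in a box with frozen surroundings is a finite, irreducible, reversible chain. Its entropy production is therefore at least $\gamma K(\mu_B|\pi_B)$ for some $\gamma>0$. Only finitely many such chains occur for given $\ell$ and $T$, so one $\gamma$ serves for all. The averaged entropy productions of the boxes add up to $-N\dot D$. Hence $\dot D\le-\gamma(D-C/\ell)$. Since $D(0)\le\ln2+2d\beta J$ and $\ell$ is arbitrary, the claim follows.

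*Tilting.* Let $r\ge1$, and let $\varphi_i\in[0,1]$ depend on the spins and couplings within distance $r+1$ of $i$, in the maximum norm. Set
$$\Phi=\sum_i\varphi_i,\qquad m=(4r+3)^d,\qquad\pi'\propto\pi\,e^{\Phi/m}.$$
Nonnegativity of $K(\mu_t|\pi')$ and $K(\pi'|\pi)$ gives
$$\mu_t(\Phi)\le mND(t)+m\ln\pi(e^{\Phi/m})\le mND(t)+\pi'(\Phi).\tag{8}$$
Let $Q_i$ be the cube of radius $r$ around $i$. At most $m$ terms of $\Phi$ involve spins or couplings in $Q_i$. We call them the *nearby terms*. Together they multiply the weight of a configuration by a factor between 1 and $e$.

*Upper bound.* Let $\varphi_i(\sigma)$ be the probability that $i$ flips at least $s/\tau$ times during a time $s$, starting from $\sigma$ with the spins outside $Q_i$ frozen. Freezing affects $i$ only if a time-ordered chain of $r$ neighboring updates reaches it. This has probability at most $(2ds)^r/r!$.

Given the spins outside $Q_i$, the conditional Gibbs measure is stationary for the frozen dynamics. By Markov's inequality, its mean of $\varphi_i$ is at most $\tau$ times its mean of $c_i$. The conditional measures of $\pi$ and $\pi'$ differ by at most a factor $e$, so
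$$\pi'(\varphi_i)\le e^2\tau\,\pi'(c_i).$$

Now remove spin $i$, its bonds and the nearby terms. Let $w(\eta)$ be the remaining total weight when the $2d$ neighbors take the values $\eta$, and let $\eta^*$ maximize $w$, with a fixed rule for ties. Summing over $\sigma_i$ gives
$$\pi'(c_i)\le e\,\frac{\sum_\eta w(\eta)/\cosh\beta h_i(\eta)}{\sum_\eta2w(\eta)\cosh\beta h_i(\eta)}\le\frac{e\,4^d}{2\cosh\beta h_i(\eta^*)}.$$
The configuration $\eta^*$ is independent of the couplings at $i$. So $h_i(\eta^*)$ vanishes with probability $4^{-d}\binom{2d}{d}$, and in that case we use $\varphi_i\le1$. Otherwise $|h_i(\eta^*)|\ge2J$, and $\pi'(\varphi_i)\le e^34^d\tau e^{-2\beta J}$. Insert these bounds in Eq. (8), let $t_w\to\infty$, and then let $r\to\infty$. This proves Eq. (6).

*Lower bound.* Take $r=1$ and $\varphi_i=1-c_i$. We use a local construction in the spirit of ground-state degeneracy bounds [10]. Any two non-opposite neighbors of $i$ are joined by a two-bond path through their common diagonal site. Let $G$ consist of these bond-disjoint paths and the bonds at $i$, and let $V$ be the set of its vertices other than $i$. Remove spin $i$, the bonds of $G$ and the nearby terms, and let $\eta^*$ maximize the remaining weight of configurations on $V$.

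With probability at least $2^{-|G|}$, the couplings of $G$ are such that $\eta^*$ satisfies all the path bonds and gives $h_i=0$. It then frustrates exactly $d$ bonds of $G$.

No configuration frustrates fewer. To see this, split the neighbors into those that agree with $\eta^*$ and those that disagree, and let $k\le d$ be the size of the smaller group. At least $d-k$ bonds at $i$ are frustrated, and so are at least $k(2d-k-1)\ge k$ path bonds.

It follows that $\pi'(\eta^*)\ge e^{-1}2^{-|V|}$ for these couplings, and $c_i=1/2$ on $\eta^*$. Hence $\mathbb E\,\pi'(c_i)\ge3a$ for some $a>0$ depending only on $d$. By Eq. (8), the mean flip rate is at least $2a$ at all large times. The number of flips of a randomly chosen spin thus has mean at least $2as$. It is dominated by a Poisson variable of mean $s$, so its second moment is at most $2s^2$. The Paley-Zygmund inequality gives Eq. (7). ∎

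Theorem 3 counts the slow spins of a large system but does not locate them. Locating them is delicate, because entropy is expected to activate excited droplets beyond a temperature-dependent length [11]. In two dimensions we can bound their effect by a quantity that involves only ground states.

For a bond $b$, let $2Jg_b^T$ be the change in free energy when its coupling is reversed. Then $|g_b^T|\le1$. By Eqs. (3) and (4), $g_b^0=1$ if $b$ is always satisfied and $g_b^0=-1$ otherwise. Choose $b$ at random, and let $M_R$ be the conditional mean of $g_b^0$ given the orientation of $b$ and the pattern of couplings within distance $R$. Define
$$\chi=\lim_{R\to\infty}\limsup_{L\to\infty}\mathbb E\,(1-M_R^2).$$
This vanishes exactly when the always satisfied bonds can be recognized from nearby couplings. Equations (1)–(4) also hold on the torus, so we now allow periodic boundaries.

**Theorem 4.** *In $d=2$, the value of $\chi$ is the same for fixed and periodic boundaries. For either choice, along any sequence with $T\to0$ and $L\to\infty$,*
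$$\limsup\frac1N\sum_i\mathbb E\,|T\ln\tau_i-\Delta_i|\le24J\chi.\tag{9}$$
*On the torus, the mean fraction of spins violating Theorem 1 is asymptotically at most $7\chi$.*

*Proof.* We use the fluctuation argument of Aizenman and Wehr [12]. Let $2JX$ be the difference between the free energy and the ground-state energy of a sample. For a finite nonempty set $A$ of bonds, put $y_A=\prod_{b\in A}(J_b/J)$, and average $\mathbb E(Xy_A)$ over the translates of $A$ in the sample. One coupling changes $X$ by at most 2, so these averages are bounded. Along a subsequence they all converge, to translation-invariant numbers $\alpha(A)$.

For an $\ell\times\ell$ box $\Lambda$, the sum
$$Y_\ell=\sum_{\emptyset\ne A\subset\Lambda}\alpha(A)\,y_A$$
is the limit of the centered conditional mean of $X$ given the couplings in the box, averaged over its positions. Cutting the bonds around the box changes $X$ by $O(\ell)$. After the cut, the couplings inside affect $X$ only through a term of size $O(T\ell^2/J)$, which vanishes in the limit. Therefore $|Y_\ell|\le C\ell$.

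On the other hand, Bessel's inequality gives $\sum_{A\ni b}\alpha(A)^2\le1$. So the sum $v$ of $\alpha(A)^2$ over translation classes is finite. Keeping finitely many classes in $Y_\ell/\ell$ leaves a sum with finite-range dependence, which obeys the central limit theorem. The variance of the remainder is at most the omitted part of $v$. Thus $Y_\ell/\ell$ converges to a Gaussian of variance $v$. Since $Y_\ell/\ell$ is uniformly bounded, $v=0$.

The mean of $(g_b^T-g_b^0)y_A$ is $-2\,\mathbb E(Xy_A)$ if $b\in A$, and zero otherwise. So $g_b^T$ and $g_b^0$ have the same limiting conditional mean $M_R$. Let $\theta=\pm1$ be its sign. For a random bond,
$$\mathbb E|g_b^T-g_b^0|\le\mathbb E(1-\theta g_b^T)+\mathbb E(1-\theta g_b^0)\to2\,\mathbb E(1-|M_R|)\le2\,\mathbb E(1-M_R^2).$$
Letting $R\to\infty$ gives the bound $2\chi$. The minima in Eqs. (1) and (2) involve three classes, each reached by two reversals, and reversals preserve the distribution of the couplings. The total error is at most $3\cdot2\cdot2J\cdot2\chi$, which is Eq. (9).

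Now repeat the argument with $2JX$ equal to the difference between the ground-state energies for the two boundary conditions, using the same bulk couplings. The limiting conditional means agree, so the two values of $\chi$ agree. The two values of $g_b^0$ differ with asymptotic probability at most $\chi$. Seven such differences determine $U$ on the eight classes up to a constant, which proves the last claim. ∎

If $\chi=0$, the classification and the weights in Eq. (5) therefore hold up to a vanishing fraction of spins for periodic samples, and for $T\ln\tau_i$ in either order of limits. We have not proved that $\chi=0$. Theorems 1–3 do not depend on it.

In summary, the relation between solidary and slow spins is an identity in every square sample with a fixed boundary. It comes from a constraint that planarity places on eight ground-state energies. The same constraint confines the solidary fraction to $[5/8,3/4]$, expresses the weights of all peaks through that one number, and predicts a third peak at $8J$. Fast and activated spins also coexist after a quench in any dimension $d\ge2$, at waiting times that do not grow with the system size.
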